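\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\N{\mathbb{N}}
\newcommand\eps{\varepsilon}
\newcommand\cJ{\mathcal{J}}

\begin{document}

\title[Extremal monotone sequences of the totient function]{Extremal monotone sequences of the Euler totient function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(x)$ be the length of the longest sequence of integers up to $x$ along which Euler's function $\varphi$ is nondecreasing. Pollack, Pomerance and Trevi\~no conjectured that $M(x)-\pi(x)$ is eventually constant. We deduce this from weak forms of the Hardy--Littlewood and Cram\'er conjectures, and show that every longest sequence then coincides with the primes from a fixed point on. The first assumption alone gives $M(x)=\pi(x)+O(x^{0.49})$. Unconditionally, we obtain a power-saving error term for the sum of divisors function, and Tao's asymptotic for $M$ in intervals of length $x^{17/30+\eps}$.
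\end{abstract}

\maketitle

\section{Introduction}

Call a finite set of natural numbers a \emph{chain} if Euler's function $\varphi$ is nondecreasing on it. Let $M(A)$ be the size of the largest chain inside a finite set $A$, and put $M(x)\coloneqq M([x])$, where $[x]\coloneqq\{n\in\N:n\le x\}$. The primes form a chain, so $M(x)\ge\pi(x)$. In fact $M(x)-\pi(x)$ is nondecreasing, since any chain in $[x]$ can be continued by the primes beyond $x$.

Erd\H{o}s \cite[\S 9]{erdos} asked how close the primes are to being extremal. Pollack, Pomerance and Trevi\~no \cite{ppt} proved that $M(x)\le x/(\log x)^{1+o(1)}$, and asked whether
\begin{equation}\label{ppt-conj}
M(x)=\pi(x)+O(1).
\end{equation}
Their computations led them to conjecture that the difference equals $64$ for all $x\ge 31957$. Tao \cite{tao} established the asymptotic
\begin{equation}\label{tao-bound}
M(x)=\pi(x)+O\left(\frac{x\log_2^5x}{\log^2x}\right),
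\end{equation}
where $\log_2x\coloneqq\log\log x$. Using an inequality of Zhang, he proved the same for the quantity $M_\sigma(x)$ in which $\varphi$ is replaced by the sum of divisors function $\sigma$.

Tao also explained why \eqref{ppt-conj} is out of unconditional reach. It implies that there is a prime between $(p-1)^2$ and $p^2$ for every large prime $p$ \cite[Proposition 4.1]{tao}. Moreover, even an error term $o(x/\log^2x)$ would give lower bounds of nearly the conjectured order for the number of certain prime pairs \cite[Proposition 4.5]{tao}. He asked in \cite[\S 4.3]{tao} whether an error term $O(x^\theta)$ with $\theta<1$ follows from further conjectures, such as a sufficiently quantitative prime tuples conjecture, and whether the asymptotic persists in intervals of length $x^\theta$.

We show that prime pairs and prime gaps are the only obstructions, not just to a power saving but to \eqref{ppt-conj} itself. For $j\ge2$, let $N_j(y)$ be the number of pairs of primes $(p,p')$ with
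\begin{equation}\label{pair}
p\le y,\qquad 2^j(p-1)+1<p'<2^jp,
\end{equation}
and set
$$\delta_j\coloneqq\liminf_{y\to\infty}\frac{N_j(y)\log^2y}{2^jy}.$$

\begin{hypothesis}[Prime pairs]\label{hyp-pairs}
We have $\sum_{j\ge2}\delta_j>\log4=1.386\dots$.
\end{hypothesis}

\begin{hypothesis}[Primes in square root intervals]\label{hyp-gaps}
For all large $y$ we have $\pi(y+\sqrt y)-\pi(y)\ge y^{2/5}$.
\end{hypothesis}

Both are much weaker than standard conjectures. The Hardy--Littlewood conjecture \cite{hl} for the fixed pairs $(p,2^jp-h)$, with no uniformity and no error term, gives
$$\delta_j=2^{1-j}C_2\sum_{\substack{1\le h\le 2^j-3\\ h\text{ odd}}}\ \prod_{\ell\mid h}\frac{\ell-1}{\ell-2}\ge\frac{C_2}2,$$
where $\ell$ runs over primes and $C_2=0.66016\dots$ is the twin prime constant. Thus the series in Hypothesis \ref{hyp-pairs} should diverge, and any fixed positive fraction of the predicted counts would suffice. So would the conjecture for the eleven pairs with $j\le4$, which gives $\delta_2+\delta_3+\delta_4=1.848\dots$. Hypothesis \ref{hyp-gaps} holds if consecutive primes satisfy $p_{n+1}-p_n=o(p_n^{1/10})$, whereas Cram\'er's conjecture \cite{cramer} predicts $O(\log^2p_n)$.

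\begin{theorem}[The primes are extremal]\label{thm-main}
Assume Hypotheses \ref{hyp-pairs} and \ref{hyp-gaps}. There is a prime $p_0$ such that, for every $x\ge p_0$, every largest chain in $[x]$ meets $[p_0,x]$ in exactly the primes of that interval. In particular $M(x)-\pi(x)$ is constant for $x\ge p_0$, and \eqref{ppt-conj} holds.
\end{theorem}

With no assumption on prime gaps, we still get an error term below the square root.

\begin{theorem}[Power saving]\label{thm-power}
Assume Hypothesis \ref{hyp-pairs}. Then
$$M(x)=\pi(x)+O(x^{0.49}).$$
\end{theorem}

Hypothesis \ref{hyp-pairs} serves only to defeat one competitor to the primes, the set of numbers $2^kp$. Where this competitor is absent or harmless, no hypothesis is needed.

\begin{theorem}[Unconditional results]\label{thm-uncond}
Fix $k\in\N$ and $17/30<\theta<1$.
\begin{itemize}
\item[(i)] We have $M(\{n\le x:2^k\nmid n\})=\pi(x)+O_k(x^{0.49})$. In particular this bound holds for chains of odd numbers and for chains of squarefree numbers.
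\item[(ii)] We have $M_\sigma(x)=\pi(x)+O_\theta(x^\theta)$.
\item[(iii)] Uniformly for $x^\theta\le H\le x$, we have
$$M([x]\setminus[x-H])=(1+o(1))\big(\pi(x)-\pi(x-H)\big),$$
and likewise for $M_\sigma$.
\end{itemize}
\end{theorem}

Part (ii) replaces the logarithmic saving in the $\sigma$-analogue of \eqref{tao-bound} by a power saving. Theorem \ref{thm-power} and part (iii) answer the two questions of Tao. The exponent $17/30$ is that of the Guth--Maynard prime number theorem in short intervals \cite{gm}. We stress that Theorems \ref{thm-main} and \ref{thm-power} are conditional, and that we do not identify the constant as $64$.

The main new ingredient is the following elementary bound.

\begin{proposition}[Chains of semiprimes]\label{semiprime}
Let $1\le P\le Q$. Let $A$ be a set of products $pq$ of primes $p<q$, with $P\le p<2P$ and $Q\le q<2Q$, which lies in an interval of length $Q$. If $\varphi$ or $\sigma$ is nondecreasing on $A$, then $\#A\ll QP^{-1/4}$.
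\end{proposition}

Two features matter: the saving is a power of the smaller prime however close the two primes are, and the interval can be as short as the square root of its elements. In \cite{tao}, integers whose two largest prime factors are close are put in an exceptional set, which is one source of the error term in \eqref{tao-bound}.

Here is an outline of the proof of Theorem \ref{thm-main}. Rather than bounding a chain as a whole, we cut it at the primes it contains. Between two successive such primes $u<v$ lies a block of composite numbers, which we compare with the primes of $(u,v)$ that it displaces. Put $H=v-u$. Monotonicity forces all prime factors of an element of the block to be at least about $v/H$. For $H<\sqrt u$ the block is therefore empty, as was observed in \cite[\S 9]{ppt}. For $H$ up to $v/\log^{20}v$, Proposition \ref{semiprime} shows that the block has density at most about $(H/v)^{1/4}$, so it loses unless $(u,v)$ is extremely poor in primes. For larger $H$, the same proposition reduces us to numbers $dp$ with $d$ small, with an error small enough to see second-order terms. A competitive block must then contain nearly all numbers $2^kp\le v$. These outnumber the primes by about $(\log4)v/\log^2v$, but each prime pair \eqref{pair} produces pairs of them that cannot lie in one chain. This use of prime pairs follows a suggestion in \cite[\S 4.3]{tao}.

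\subsection{Notation and basic tools}

The symbols $\ll$, $O(\cdot)$ and $o(\cdot)$ have their usual meanings, and implied constants may depend on quantities declared to be fixed. The letters $p,p',q,\ell$ denote primes. We write $|J|$ for the length of a finite union of intervals $J$. A number is \emph{$y$-smooth} if it has no prime factor above $y$.

From now on $f$ denotes either $\varphi$ or $\sigma$, and a \emph{chain} is a finite set on which $f$ is nondecreasing. Given a large number $x$, we put
$$D\coloneqq\exp(\log_2^3x).$$
Rankin's trick (see \cite[Lemma 1.5]{tao}) gives, for $10\le y\le\log^{200}x$,
\begin{equation}\label{rankin}
\sum_{d\ y\text{-smooth}}\frac1d\ll\log_2x,\qquad
\sum_{\substack{d\ y\text{-smooth}\\ d>D}}\frac1d\ll\frac{\log y}{D^{1/\log y}}\ll\frac1{\log^{100}x}.
\end{equation}

\begin{lemma}[Level sets of $f(d)/d$]\label{weights}
For rational $r$, put $w_f(r)\coloneqq\sum_{d:f(d)/d=r}1/d$. Only $d=1$ has $f(d)/d=1$, and only $d=2,4,8,\dots$ have $\varphi(d)/d=\frac12$. Furthermore $w_\varphi(r)\le\frac12$ for $r\ne1,\frac12$, and $w_\sigma(r)\le0.98$ for $r\neq1$.
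\end{lemma}

\begin{proof}
For $\varphi$ see \cite[\S 2]{tao}: the ratio $\varphi(d)/d$ determines the primes dividing $d$, and the sum is the product of $1/(p-1)$ over those primes. For $\sigma$, Zhang's argument in \cite[\S 4.4]{tao} gives $w_\sigma(r)\le\zeta(2)\zeta(3)-1<0.98$ when $r\ne1$.
\end{proof}

\begin{lemma}[Primes in intervals]\label{primes}
Fix $\theta>17/30$ and $\eps>0$.
\begin{itemize}
\item[(i)] Let $x^\theta\le H\le x$ and $d\le D$, and let $J\subset(x/D,x]$ be an interval of length at most $H$. Then
$$\#\{p:dp\in J\}=\frac1d\int_J\frac{\mathrm dt}{\log(t/d)}+O\left(\frac H{D^{10}}\right).$$
In particular $\pi(x)-\pi(x-H)=(1+o(1))H/\log x$.
\item[(ii)] If $v$ is large and $v^{0.525}\le H\le v/2$, there are $\gg H/\log v$ primes in $(v-H,v)$.
\item[(iii)] The set of $y\in[2,X]$ with $\pi(y+\frac12\sqrt y)-\pi(y)<\sqrt y/(4\log y)$ has measure $O(X^{3/5+\eps})$.
\end{itemize}
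\end{lemma}

\begin{proof}
Guth and Maynard \cite[Corollary 1.3]{gm} proved that
$$\pi(y+h)-\pi(y)=\frac h{\log y}+O\big(h\exp(-\log^{1/4}y)\big)\qquad(y^{17/30+\eps}\le h\le y^{0.99}).$$
The formula in (i) is trivial if $|J|\le H/D^{10}$, and otherwise follows by cutting $\frac1dJ$ into intervals of admissible length. For $H\ge x/D$, the only case needed in Section \ref{main-sec}, the classical prime number theorem is enough. Part (ii) follows from the bound $\pi(y+y^{0.525})-\pi(y)\gg y^{0.525}/\log y$ of Baker, Harman and Pintz \cite{bhp}. Part (iii) is contained in Heath-Brown's estimate \cite[Theorem 2]{hb} for the exceptional set in the prime number theorem for intervals of length up to $\sqrt y$.
\end{proof}

\section{Proof of the semiprime bound}

We now prove Proposition \ref{semiprime}. We may assume that $P$ is large. Put $h\coloneqq P^{1/4}$, so that the goal is $\#A\ll Q/h$. On $A$ we have
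\begin{equation}\label{fpq}
f(pq)=pq\pm(p+q)+1,
\end{equation}
with a sign depending only on $f$.

List $A$ in increasing order. Both $n$ and $f(n)$ are nondecreasing along the list, and each varies by $O(Q)$ in total. So all but $O(Q/h)$ elements $n=pq$ have a successor $n'=p'q'$ with
\begin{equation}\label{step}
0<n'-n\le h,\qquad 0\le f(n')-f(n)\le h.
\end{equation}
Next, two elements with the same value of $q-p$ differ by at least $Q$, so only $O(Q/h)$ elements have $q-p<Q/h$. It remains to count the elements which satisfy \eqref{step} and have $q-p\ge Q/h$.

For such an element write $p'=p+i$ and $q'=q-j$. By \eqref{fpq} and \eqref{step},
\begin{equation}\label{ij}
|j-i|\le h,\qquad 0<iq-j(p+i)\le h.
\end{equation}
Since $q$ and $p+i$ exceed $h$, the second condition forces $i$ and $j$ to be nonzero and of the same sign. In the identity
$$2(n'-n)=i\big((q-p)+(q'-p')\big)-(j-i)(p+p'),$$
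the coefficient of $i$ is at least $Q/h$. Hence
\begin{equation}\label{i-bound}
1\le|i|\le\frac{6h^2P}Q.
\end{equation}

Fix $i$ and $j$, and let $p_1q_1$ and $p_2q_2$ be two elements giving rise to them, with $p_2\ge p_1$. Subtracting the two instances of \eqref{ij} and using $j/i>0$, we find $q_2-q_1\ge-h/|i|$. Therefore
$$Q\ge p_2q_2-p_1q_1=(p_2-p_1)q_2+p_1(q_2-q_1)\ge(p_2-p_1)Q-\frac{2Ph}{|i|}.$$
Thus there are $O(1+Ph/(|i|Q))$ possibilities for $p$. Each leaves $O(Q/P)$ possibilities for $q$, so the pair $(i,j)$ accounts for $O(Q/P+h/|i|)$ elements.

By \eqref{ij} there are $O(h)$ values of $j$ for each $i$. Using \eqref{i-bound}, the number of elements still to be counted is
$$\ll h\sum_{1\le i\le6h^2P/Q}\left(\frac QP+\frac hi\right)\ll h^3+h^2\log P\ll\frac Ph\le\frac Qh.$$
This proves Proposition \ref{semiprime}.\qed

\section{Main argument}\label{main-sec}

In this section we prove Theorems \ref{thm-main}, \ref{thm-power} and \ref{thm-uncond}(i). We first pass from semiprimes to general integers.

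\begin{proposition}[Two large prime factors]\label{two}
Let $x\ge10$, $1\le L\le\sqrt x$ and $x/(2L)\le H\le x$. A chain in $(x-H,x]$ has $O(HL^{-1/4}\log^2x)$ elements with two or more prime factors that are at least $L$, counted with multiplicity.
\end{proposition}

\begin{proof}
Write such an element as $n=dpq$, where $q\ge p\ge L$ are its two largest prime factors. Those with $p^2\mid n$ can be counted by $p$ if $p\le x^{1/3}$, and by $m=n/p^2$ otherwise. Their number is at most
$$\sum_{L\le p\le x^{1/3}}\left(\frac H{p^2}+1\right)+\sum_{m\le x^{1/3}}\left(\frac H{\sqrt{xm}}+1\right)\ll\frac HL+\frac H{x^{1/3}}+x^{1/3}.$$
This is acceptable, because $HL^{-1/4}\ge Hx^{-1/8}\ge\frac12x^{3/8}$.

For the other elements, $p<q$ and $d$ is coprime to $pq$. Fix $d$, and fix the powers of two $P\le Q$ with $P\le p<2P$ and $Q\le q<2Q$. Since $f(n)=f(d)f(pq)$, the numbers $pq$ form a chain in an interval of length $H/d$. From $dPQ\le x$ and $P>L/2$ we get $H/d\ge Q/4$. Cutting the interval into pieces of length at most $Q$ and applying Proposition \ref{semiprime}, we see that this chain has $O(HP^{-1/4}/d)$ elements. Now sum over $d\le x$, $Q\le x$ and $P>L/2$.
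\end{proof}

Call $n\le x$ \emph{standard} (at scale $x$) if $n>x/D$ and $n=dp$ with $d\le D$ and $p$ prime. Then $p>x/D^2>D$, so the factorization is unique and $p\nmid d$.

\begin{corollary}[Non-standard elements are rare]\label{rare}
A chain in $[x]$ has $O(x/\log^{23}x)$ non-standard elements.
\end{corollary}

\begin{proof}
Put $L=\log^{100}x$. A non-standard number is at most $x/D$, or has an $L$-smooth divisor exceeding $D$, or has two prime factors that are at least $L$. Use \eqref{rankin} in the second case, and Proposition \ref{two} with $H=x$ in the third.
\end{proof}

Standard numbers are handled by the argument of \cite[Proposition 3.4]{tao}, which we record in the form we need.

\begin{lemma}[Chains of standard numbers]\label{standard}
Fix $\theta>17/30$. Let $x$ be large, let $x^\theta\le H\le x$, and let $A\subset(x-H,x]$ be a chain of standard numbers.
\begin{itemize}
\item[(i)] The set $A$ is covered by at most $D^6$ disjoint intervals $J$ with endpoints in $A$, such that $f(d)/d$ takes a single value $r_J$ for $dp\in A\cap J$.
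\item[(ii)] Suppose that for every $r$, the values of $d$ that occur in $A$ and satisfy $f(d)/d=r$ have reciprocal sum at most $w$, where $w\le1$. Then $\#A\le(w+o(1))H/\log x$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut $(x/D,x]$ into at most $D^5$ pieces of length at most $x/D^5$. Let $n=dp$ and $n'=d'p'$ be elements of $A$ in the same piece, with $r=f(d)/d$ smaller than $r'=f(d')/d'$. Then $r'-r\ge D^{-2}$ and $r\le D$, so $r'/r\ge1+D^{-3}$. Since $f(n)=rn(1\pm1/p)$, we obtain
$$\frac{f(n')}{f(n)}=\frac{r'}r\big(1+O(D^{-4})\big)>1,$$
and hence $n'>n$. So within each piece the elements of $A$ are sorted by $f(d)/d$, which takes at most $D$ values. Taking convex hulls gives (i).

For (ii), sum Lemma \ref{primes}(i) over the at most $D^7$ relevant pairs $(J,d)$. We have $\log(t/d)=(1+o(1))\log x$ throughout, and the intervals $J$ have total length at most $H$.
\end{proof}

We now introduce blocks. Let $A\subset[x]$ be a chain, and list its primes together with $0$ and $\lfloor x\rfloor+1$ in increasing order. If $u<v$ are adjacent in this list, we call $B\coloneqq A\cap(u,v)$ a \emph{block}, with \emph{length} $H\coloneqq v-u$ and \emph{excess}
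$$e(B)\coloneqq\#B-\#\{p:u<p<v\}.$$
A block contains no primes and may be empty. Summing over all blocks,
\begin{equation}\label{excess}
\#A-\pi(x)=\sum_Be(B).
\end{equation}
We call a block \emph{short} if $H\le v/\log^{20}v$, and \emph{long} otherwise.

\begin{proposition}[Short blocks]\label{short}
Consider the short blocks of a chain in $[x]$, leaving out the final block of the chain if $f=\sigma$.
\begin{itemize}
\item[(i)] The sum of their positive excesses is $O(x^{0.49})$.
\item[(ii)] Under Hypothesis \ref{hyp-gaps}, each nonempty one has negative excess once $v$ exceeds an absolute constant.
\end{itemize}
\end{proposition}

\begin{proof}
Blocks with bounded $v$ contribute $O(1)$ to (i), so let $v$ be large and $B$ nonempty. Take $n\in B$ and a prime $p\mid n$. If $f=\varphi$, then $\varphi(n)\ge u-1$ and $n\le v-1$. If $f=\sigma$, then $\sigma(n)\le v+1$ and $n\ge u+1$. In both cases
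$$\frac np\le|f(n)-n|\le H.$$
As $n$ is composite, we may take $p\le\sqrt n$, which gives $H>\sqrt u$. Also $n>v/2$, so $n$ has at least two prime factors that are at least $L\coloneqq v/(2H)$, and $1\le L\le\sqrt v$. Proposition \ref{two} yields
\begin{equation}\label{short-bound}
\#B\ll H\left(\frac Hv\right)^{1/4}\log^2v.
\end{equation}

If $H\ge v^{0.525}$, we use the shortness of the block to bound \eqref{short-bound} by $O(H/\log^3v)$. Then $e(B)<0$ by Lemma \ref{primes}(ii). In the remaining range $\sqrt u<H<v^{0.525}$, we get
\begin{equation}\label{very-short}
\#B\le Hv^{-0.118}.
\end{equation}
Hypothesis \ref{hyp-gaps} supplies $\gg Hv^{-0.1}$ primes in $(u,v)$, and (ii) follows.

For (i), suppose that $e(B)>0$. Then \eqref{very-short} holds, and it also bounds the number of primes in $(u,v)$. For $u<y<u+H/3$ we have $y+\frac12\sqrt y<v$, so
$$\int_u^{u+H/3}\big(\pi(y+\tfrac12\sqrt y)-\pi(y)\big)\,\mathrm dy\le Hv^{1/2-0.118}.$$
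Consequently $(u,v)$ meets the exceptional set of Lemma \ref{primes}(iii) in measure at least $H/4$. The intervals $(u,v)$ are disjoint, so the blocks of this kind with $X/2<v\le X$ have total length $O(X^{0.601})$. By \eqref{very-short} their total excess is $O(X^{0.483})$. Summing over dyadic $X$ gives (i).
\end{proof}

\begin{proposition}[Long blocks]\label{long}
A long block has negative excess as soon as $v$ exceeds a constant independent of the chain and of $x$, in each of the following cases:
\begin{itemize}
\item[(i)] $f=\sigma$;
\item[(ii)] $f=\varphi$, and no element of the block is divisible by $2^k$, where $k$ is fixed;
\item[(iii)] $f=\varphi$, and Hypothesis \ref{hyp-pairs} holds.
\end{itemize}
\end{proposition}

\begin{proof}
We work at scale $v$, so that $D=\exp(\log_2^3v)$. By Corollary \ref{rare}, all but $O(H/\log^3v)$ elements of $B$ are standard. These have $d\ge2$, because $B$ contains no primes. By Lemma \ref{weights}, we may apply Lemma \ref{standard}(ii) with $w=0.98$ in case (i), and with $w=\max(\frac12,1-2^{1-k})$ in case (ii). Since $(u,v)$ contains $(1+o(1))H/\log v$ primes, these two cases follow.

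In case (iii), suppose for contradiction that $e(B)\ge0$. Apply Lemma \ref{standard}(i) to the standard elements of $B$, and let $\cJ$ be the union of the intervals with $r_J=\frac12$. Let $m$ be the number of integers $2^kp\in\cJ$, with $2\le2^k\le D$, that are missing from $B$. For $v/D<t\le v$, the identity $\sum_{k\ge1}k2^{-k}=2$ gives
$$\sum_{2\le2^k\le D}\frac{2^{-k}}{\log(t/2^k)}=\frac1{\log t}+\frac{\log4+o(1)}{\log^2v}$$
(compare \cite[\S 4.2]{tao}). By Lemma \ref{primes}(i), the number of standard elements of $B$ in $\cJ$ is therefore at most
$$\int_\cJ\frac{\mathrm dt}{\log t}+(\log4+o(1))\frac H{\log^2v}-m.$$
By Lemmas \ref{weights} and \ref{primes}(i), the number outside $\cJ$ is at most
$$\left(\frac12+o(1)\right)\frac{H-|\cJ|}{\log v}+O\left(\frac HD\right).$$
Meanwhile the number of primes in $(u,v)$ is at least
$$\int_\cJ\frac{\mathrm dt}{\log t}+\frac{H-|\cJ|}{\log v}-O\left(\frac HD\right).$$
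Thus the assumption $e(B)\ge0$ implies that
\begin{equation}\label{stability}
m+\frac{H-|\cJ|}{3\log v}\le(\log4+o(1))\frac H{\log^2v}.
\end{equation}

Each endpoint $n$ of an interval in $\cJ$ is an even element of $B$, so $n/2\ge\varphi(n)\ge u-1$. Hence $\cJ$ lies to the right of $2u-2$, and $H-|\cJ|\ge\min(H,u-2)$. On the other hand $H-|\cJ|\ll H/\log v$ by \eqref{stability}. It follows that $u\ll v/\log v$, and so
\begin{equation}\label{full}
\big|[0,v]\setminus\cJ\big|\ll\frac v{\log v},\qquad m\le(\log4+o(1))\frac v{\log^2v}.
\end{equation}

We now show that $m$ must be larger than this. By Hypothesis \ref{hyp-pairs} we can fix $K$ such that
$$\delta\coloneqq(1-2^{-K})\sum_{j=2}^K\delta_j>\log4.$$
For $1\le k\le K$, $2\le j\le K$, and odd primes $p,p'$ satisfying \eqref{pair} with $y=v/2^{k+j}$, call $\{2^kp',2^{k+j}p\}$ a \emph{conflict}. We have $2^kp'<2^{k+j}p$, whereas
$$\varphi(2^kp')=2^{k-1}(p'-1)>2^{k+j-1}(p-1)=\varphi(2^{k+j}p).$$
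So $B$ omits a member of every conflict. The number of conflicts is at least
$$\sum_{k=1}^K\sum_{j=2}^KN_j\left(\frac v{2^{k+j}}\right)-O(1)\ge(\delta-o(1))\frac v{\log^2v}.$$

We discard a few conflicts, starting with the $O(\sqrt v)$ that meet $[1,\sqrt v]$. In each of the others, the two members differ by less than $4^K$ and have no odd prime factor below $v^{1/3}$. By the upper bound sieve \cite[Chapter 6]{ik}, for fixed distinct integers $a_1,\dots,a_s$, an interval of length $\sqrt v$ contains $O(\sqrt v/\log^sv)$ integers $n$ for which no $n+a_i$ has an odd prime factor below $v^{1/3}$.

The set $[0,v]\setminus\cJ$ consists of at most $D^6+1$ intervals, so by \eqref{full} its $4^K$-neighbourhood is covered by $O(\sqrt v/\log v)$ intervals of length $\sqrt v$. Taking $s=2$, we see that only $O(v/\log^3v)$ conflicts are not contained in $\cJ$. Two different conflicts with a common member involve three distinct integers within $2\cdot4^K$ of one another. Taking $s=3$, we see that this too affects only $O(v/\log^3v)$ conflicts.

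What remains is a family of at least $(\delta-o(1))v/\log^2v$ pairwise disjoint conflicts inside $\cJ$. Each contributes at least $1$ to $m$, contradicting \eqref{full} for large $v$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-power} and \ref{thm-uncond}(i)]
The odd primes give the lower bounds. For the upper bounds use \eqref{excess}. The short blocks contribute at most $O(x^{0.49})$ by Proposition \ref{short}(i), and the long blocks contribute at most $O(1)$ by Proposition \ref{long}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Propositions \ref{short}(ii) and \ref{long}(iii), there is a prime $p_0$ such that every nonempty block with $v>p_0$ has negative excess. Let $x\ge p_0$, and let $A$ be a largest chain in $[x]$. Replacing a block by all the primes in $(u,v)$ produces another chain in $[x]$, so no block of $A$ has negative excess. Hence every block with $v>p_0$ is empty, and its interval $(u,v)$ contains no prime.

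An integer in $[p_0,x]$ is either a prime belonging to $A$, or lies in such an interval. Thus $A\cap[p_0,x]$ is exactly the set of primes in $[p_0,x]$. It follows that $M(x)\le M(p_0)+\pi(x)-\pi(p_0)$, and equality holds because $M-\pi$ is nondecreasing.
\end{proof}

\section{Variants and open questions}

\subsection{Short intervals and the sum of divisors function}

A general chain in a short interval is not pinned near the diagonal $f(n)=n$, and neither is the final block of a chain for $\sigma$. Their elements may have small prime factors, so we need a substitute for Corollary \ref{rare}.

\begin{proposition}[Non-standard elements in short intervals]\label{rare-short}
If $x^{0.565}\le H\le x$, then a chain in $(x-H,x]$ has $O(H\log_2^2x/\log^2x)$ non-standard elements.
\end{proposition}

\begin{proof}
By Corollary \ref{rare} we may assume that $H\le x/2$. Put $L\coloneqq\log^{20}x$ and $y\coloneqq x^{0.56}$. Factor each non-standard element as $dm$, where $d$ is its largest $L^{10}$-smooth divisor. If $d>D$, the element has an $L^{10}$-smooth divisor in $(D,DL^{10}]$, and such elements are negligible by \eqref{rankin}. Otherwise $m$ is composite.

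For fixed $d\le D$, the numbers $m$ form a chain in an interval of length $H/d\ge y$. By \eqref{rankin} it therefore suffices to prove the following: if $I=(X-y,X]$ with $x/(2D)\le X\le x$, and $A\subset I$ is a chain of composite numbers with no prime factor up to $L^{10}$, then
\begin{equation}\label{goal}
\#A\ll\frac{y\log_2x}{\log^2x}.
\end{equation}
Let $p\le p'$ denote the two least prime factors of $m\in A$, counted with multiplicity.

\medskip\noindent\emph{Case 1: $p>x^{1/200}$ and $p'\le Lp$.} If $p>X^{1/3}$, then $m=pp'$ and so $p\ge X^{0.49}$. Proposition \ref{two} shows that there are $O(yx^{-0.1})$ such elements.

For $p\le X^{1/3}$ we use a sieve and ignore monotonicity. Let $z\coloneqq x^{1/1000}$. By \cite[Chapter 6]{ik} there are weights $\lambda_e$, supported on $e\le z$, with $\lambda_1=1$, $|\lambda_e|\le1$ and
$$\nu(n)\coloneqq\sum_{e\mid n}\lambda_e\ge0,\qquad\sum_e\frac{\lambda_e}e\ll\frac1{\log x}.$$
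For a given $p$, the number of $m$ is at most the sum of $\nu(a)\nu(b)$ over integers $a,b$ with $p\le a\le Lp$ and $pab\in I$. We use van der Corput's estimate \cite{gk}
$$\sum_{N<a\le N'}\left(\left\{\frac Ya\right\}-\frac12\right)\ll Y^{1/3}+N^{3/2}Y^{-1/2}\qquad(N'\le2N).$$
In our application $X/(pz^2)\ll Y\le x/p$ and $N\le Lp$, so the right-hand side is $O((x/p)^{1/3})$. Hence, for $e,e'\le z$, the number of pairs $(a,b)$ as above with $e\mid a$ and $e'\mid b$ is
$$\frac{y\log L}{pee'}+O\left(\frac y{p^2}+\left(\frac xp\right)^{1/3}\log x\right).$$
Summing with the weights $\lambda_e\lambda_{e'}$, and then over $x^{1/200}<p\le X^{1/3}$, gives
$$\ll\frac{y\log L}{\log^2x}+z^2\big(yx^{-1/200}+x^{5/9}\log x\big).$$
This is acceptable for \eqref{goal}, since $5/9+0.002<0.56$.

\medskip\noindent\emph{Case 2: $p\le x^{1/200}$ or $p'>Lp$.} Restrict to $P\le p<2P$, where $P>L^{10}/2$ is a power of two. It is enough to obtain the bound $O(y/\log^3x)$ for each $P$. Let $c$ be the largest $Lp$-smooth divisor of $m$, and put
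$$h\coloneqq\frac{\min(y,X/P)}L.$$

We first reduce to the case $c\le h$. If $p'>Lp$, then $c=p$ and $Lp^2\le X$, so $c\le h$ automatically. If $p\le x^{1/200}$, then $h\ge\sqrt x$. So $c>h$ forces $m$ to be divisible by a product of
$$K\coloneqq\left\lfloor\frac{\log x}{2\log(2LP)}\right\rfloor\ge99$$
primes from $[P,2LP]$. Such a product is at most $\sqrt x$, so by Mertens' theorem the number of these $m$ is
$$\ll y\Bigg(\sum_{P\le\ell\le2LP}\frac1\ell\Bigg)^K\le y\left(\frac{2\log L}{\log P}\right)^K.$$
The last base is always at most $1/4$. If $\log P\le\sqrt{\log x}$ then $K\gg\sqrt{\log x}$, and otherwise the base is at most $\log^{-1/3}x$. Either way the bound is $O(y/\log^3x)$.

Now assume that $c\le h$. Since $m$ has $O(\log x)$ prime factors, all at least $P$,
\begin{equation}\label{additive}
\log\frac{f(m)}m=\pm\sum_{\ell\mid c}\frac1\ell+O\left(\frac{\log x}{LP}\right).
\end{equation}
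In particular $f(m)=m+O(X\log x/P)$. Place the points $(m,f(m))$ in a grid whose cells have width $h$ and height $X/(LP)\ge h$. They lie in $O(y/h)$ columns and $O(y/h+L\log x)$ rows. The number of cells met by a chain is at most the number of rows plus the number of columns, and this is $O((y/h)\log x)$ because $y/h\ge L$.

Within one cell, \eqref{additive} confines $\sum_{\ell\mid c}1/\ell$ to an interval of length $O(\log x/(LP))$. Write $c=pc'$. Given $c'$, either $p$ divides $c'$, or $p$ is confined to an interval of length $O(P\log x/L)$. In all there are $O(P\log x/L)$ choices of $p$. Each $c\le h$ has $O(h/c)$ multiples in a column, so the cell contains
$$\ll\sum_{c'\le x}\frac{P\log x}L\cdot\frac h{Pc'}\ll\frac{h\log^2x}L$$
of our points. The total over all cells is $O(y\log^3x/L)$, which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-uncond}(ii) and (iii)]
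The primes give the lower bounds. The upper bound in (iii) follows from Proposition \ref{rare-short} and Lemma \ref{standard}(ii), where Lemma \ref{weights} allows $w=1$.

For (ii), use \eqref{excess} with $f=\sigma$. By Propositions \ref{short}(i) and \ref{long}(i), the blocks other than the final one contribute at most $O(x^{0.49})$. If the final block has length $H<v^\theta$, it has $O(x^\theta)$ elements. Otherwise, as it contains no primes, Proposition \ref{rare-short} and Lemma \ref{standard}(ii) bound its size by $(0.98+o(1))H/\log v$. Its excess is then negative for large $x$, by Lemma \ref{primes}(i).
\end{proof}

\subsection{Further remarks}

\begin{remark}
Theorem \ref{thm-main} also holds for sets on which $\varphi$ is strictly increasing, with a possibly different constant. Such a set is a chain, and strict monotonicity survives both the replacement of a block by primes and the addition of larger primes, so the proof is unchanged.
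\end{remark}

\begin{remark}
On the Riemann hypothesis, the exponent $0.525$ in Lemma \ref{primes}(ii) can be lowered to $1/2+\eps$, and Selberg's mean square estimate \cite{selberg} lowers the exponent $3/5$ in Lemma \ref{primes}(iii) to $1/2$. The proof of Proposition \ref{short}(i) then gives the error term $O(x^{3/8+\eps})$ in Theorems \ref{thm-power} and \ref{thm-uncond}(i).
\end{remark}

Two questions remain even under our hypotheses. The first is the value of the constant in Theorem \ref{thm-main}. It is at least $64$ by the computations of \cite{ppt}; to prove equality by this method one would need explicit forms of the hypotheses, and a computation reaching the resulting $p_0$. The second is how far Hypothesis \ref{hyp-gaps} can be weakened towards the necessary condition of \cite[Proposition 4.1]{tao}. Any improvement of the exponent $1/4$ in Proposition \ref{semiprime} would be a step in this direction.

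\end{document}
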